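\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}

\title{Ambiguity aversion and Theocharis' problem:\\ chaos with any number of firms and of worst cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radi and Gardini showed that a Cournot duopoly of worst-case maximizers, who contemplate two demand scenarios, passes from global stability directly to chaos. We extend this result to $n$ firms and to any finite number of scenarios, outside a null set of resonant cases. Suppose that firms hesitate between duopolies and markets with at least three effective competitors, and fear fewer than $2(n-1)$. Then either the equilibrium is globally stable, or no cycle is stable and almost every trajectory in an absorbing cube is chaotic. If all scenarios have between $2+\sqrt2$ and $n-1$ effective competitors, the only stable cycle is Theocharis' boom--bust cycle, and chaotic attractors can coexist with it. This proves a precise form of a conjecture of Radi and Gardini. The constants $3$, $2(n-1)$ and $2+\sqrt2$ are optimal. In the unstable range of the original two-scenario model, every ergodic invariant measure has a positive Lyapunov exponent, whatever the number of firms.
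\end{abstract}

\section{Introduction}

A firm that cannot attach probabilities to its demand scenarios may choose the output whose lowest profit is highest. This is the maxmin criterion of \cite{GS}, in the distribution-free form used for games by \cite{AB}. We study its effect on the Cournot adjustment process when both the number of firms and the number of scenarios are arbitrary.

The starting point is \cite{RG}, who build on the static game of \cite{CRR}. They consider two identical firms with constant expectations and two scenarios, one of which is a duopoly. Their Theorem 1 classifies the dynamics at equal outputs. Apart from two bifurcation cases, the equilibrium is globally stable or repelling. When it is repelling, they obtain a chaotic attractor close to the bifurcation, or under an additional inequality. Their Theorem 2 deduces coexisting attractors at unequal outputs. The proofs use the theory of the skew tent map, which requires two scenarios, and the decoupling of the second iterate \citep{BMG}, which requires two firms. \cite{RGG} later allowed the two duopolists to hold different beliefs and found both periodic and chaotic dynamics. We know of no results for this process with more firms or more scenarios.

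Without uncertainty, more than three producers of a homogeneous good make the equilibrium unstable \citep{Th}. \cite{RG} conjecture that, with more than three competitors, ambiguity does not help stability and can create chaos. They also expect additional scenarios to make chaos more likely.

Our first result extends their dichotomy (Theorems \ref{T1} and \ref{T2}). Let firms contemplate any number of duopoly scenarios, restricted as in \cite{RG}, and any number of scenarios with at least three effective competitors. Generically, either the equilibrium is globally stable, or the best reply is eventually expanding on an absorbing interval. If no scenario has $2(n-1)$ or more effective competitors, outputs synchronize, and in the second case almost every trajectory in the absorbing cube is chaotic. Both constants are optimal. With two scenarios, the whole unstable range of \cite{RG} is covered, without their two provisos.

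The second result concerns the conjecture. If every scenario has between $2+\sqrt2$ and $n-1$ effective competitors, then generically ambiguity creates no stable equilibrium and no stable cycle. Every trajectory falls into the boom--bust cycle of the certain market, or approaches an expanding set. Four competitors are enough for this conclusion, and three in general are not. We find the optimal lower bound for each given upper bound, which also covers small ambiguity about the four-firm market. Arbitrarily small ambiguity can produce chaos for every $n\ge4$.

Third, with two scenarios chaos needs no bound on the number of competitors feared (Theorem \ref{T3}). For every $n$, all ergodic invariant measures have a positive Lyapunov exponent, and each history of worst cases has exponentially small probability.

The one-dimensional results rest on the fact that the best reply has unit elasticity wherever two scenarios tie. Theorem \ref{T3} compares the gaps between outputs with the gaps between their images, an idea adapted from the study of interval cycles in \cite{MT}. We also use two standard tools for coupled maps: invariant cluster subspaces \citep{Ka} and transverse Lyapunov exponents \citep{AYYK}.

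The paper is organized as follows. Section \ref{S2} sets up the model, and Section \ref{S3} recalls the benchmark without uncertainty. Section \ref{S4} studies the game with ambiguity aversion, first in the diagonal and then outside it. Section \ref{S5} concludes. The Appendix states the published results that we use and contains one technical proof.

\section{Model setup and preliminary results}\label{S2}

There are $n\ge2$ identical firms with zero costs, and we write $m=n-1$. Firm $i$ produces $x_i\ge0$ and sells at the price
\[
\max\{1-bx_i-\gamma y_i,0\},\qquad y_i=\frac1m\sum_{j\ne i}x_j .
\]
A firm that expects $N$ rivals with degree of substitutability $\sigma\in[0,1]$ has $\gamma=\sigma Nb$. We therefore call $\gamma/b$ the \emph{effective number of competitors}. Firms know only that $(b,\gamma)$ lies in a compact set $U\subset(0,\infty)\times[0,\infty)$ of scenarios. Let $\overline\gamma=\max_U\gamma>0$ and $\hat x=1/\overline\gamma$. The worst-case best reply is
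\[
f(x)=\arg\max_{q\ge0}\ \min_{(b,\gamma)\in U}q(1-bq-\gamma x),
\]
so a firm that cannot guarantee a positive profit produces nothing. With constant expectations, outputs follow
\[
T(x_1,\dots,x_n)=(f(y_1),\dots,f(y_n)).
\]
For $n=2$ and two scenarios this is the model of \cite{RG}.

Write $y=Ax$. The matrix $A$ is the identity on the diagonal $\Delta$, and it multiplies zero-sum vectors by $-1/m$. The diagonal is invariant, $T$ acts on it as $f$, and
\begin{equation}\label{box}
T(I^n)\subset f(I)^n\quad\text{for every interval }I.
\end{equation}
A cycle of $f$ with period $q$ and multiplier $\mu$ has transverse multipliers $(-1/m)^q\mu$. If $|\mu|<1$, it is therefore attracting for every $n$.

When $U$ is finite, we discard the scenarios that are never the unique maximizer of $bq+\gamma x$ at positive outputs. Label the others $(b_0,\gamma_0),\dots,(b_p,\gamma_p)$, with $b_j$ decreasing and $\gamma_j$ increasing. Scenarios $j-1$ and $j$ tie when $q/x$ equals
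\[
r_j=\frac{\gamma_j-\gamma_{j-1}}{b_{j-1}-b_j},\qquad\text{and}\qquad r_1>\dots>r_p>0 .
\]
Put $x_{l,j}=1/(2b_{j-1}r_j+\gamma_{j-1})$ and $x_{u,j}=1/(2b_jr_j+\gamma_j)$, with $x_{u,0}=0$ and $x_{l,p+1}=\hat x$.

\begin{proposition}\label{P1}
The map $f$ is continuous and vanishes exactly on $[\hat x,\infty)$. Moreover:
\begin{itemize}
\item[(a)] For $x<\hat x$, a number $q>0$ equals $f(x)$ if and only if some $(b,\gamma)\in\operatorname{conv}U$ satisfies
\[
2bq+\gamma x=1,\qquad bq+\gamma x\ge b'q+\gamma'x\quad\text{for all }(b',\gamma')\in\operatorname{conv}U.
\]
We call $(b,\gamma)$ the \emph{active pair} at $x$.
\item[(b)] If $x<\hat x$ and $x\le x'$, then $f(x')<2f(x)$.
\item[(c)] If $U$ is finite, then $f(x)=(1-\gamma_jx)/(2b_j)$ on the \emph{pure branch} $[x_{u,j},x_{l,j+1}]$, and $f(x)=r_jx$ on the \emph{tie branch} $[x_{l,j},x_{u,j}]$. As $x$ increases, the ratio $\rho(x)=f(x)/x$ does not increase, and the active pair moves along the polygonal line from $(b_0,\gamma_0)$ to $(b_p,\gamma_p)$.
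\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P1}]
The objective is continuous, and strictly concave in $q$. Its right derivative at $q=0$ is $1-\overline\gamma x$. This gives the first assertion. At $q>0$, its superdifferential consists of the numbers $1-2bq-\gamma x$, where $(b,\gamma)$ maximizes $bq+\gamma x$ on $\operatorname{conv}U$. This gives (a).

For (b) we may assume $f(x')>0$, so that the worst-case price at $x'$ is positive. If $(b,\gamma)$ is active at $x$, then $bf(x')+\gamma x\le bf(x')+\gamma x'<1=2bf(x)+\gamma x$.

For (c), write (a) as $1/x=2b\rho+\gamma$ and let $\rho$ decrease from $\infty$ to $0$. The maximizer is a single scenario, except at $\rho=r_j$, where it ranges over the segment between scenarios $j-1$ and $j$.
\end{proof}

A finite set $U$ is \emph{non-resonant} if no nonempty product of the $r_j$, with repetitions allowed, equals $1$. Almost every finite set is non-resonant. With two scenarios the condition is just $r_1\ne1$. Under non-resonance, $f$ has a unique fixed point $x^*$, which lies inside the pure branch of some scenario $e$. This scenario is the worst case at equal outputs. The least and the greatest effective numbers of competitors are
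\[
\kappa=\gamma_0/b_0,\qquad K=\gamma_p/b_p .
\]
All slopes of $f$ are at least $-K/2$.

\section{The dynamics of the oligopoly game without uncertainty}\label{S3}

If $U=\{(b,\gamma)\}$, the equilibrium has multiplier $-\gamma/(2b)$ along $\Delta$. For $\gamma>2b$, every other orbit of $f$ oscillates with growing amplitude until it reaches zero. Theocharis' market has $\gamma=mb$, so this happens for $n\ge4$. From then on all firms alternate between the outputs $0$ and $f(0)$. We call this the \emph{boom--bust cycle}.

The cycle survives ambiguity whenever $\kappa>2$, because then $f(0)=1/(2b_0)>\hat x$. In that case $T^2$ sends a neighborhood of the origin to the origin. Hence the states that reach the boom--bust cycle form an open set.

\section{The dynamics of the oligopoly game with ambiguity aversion}\label{S4}

Call scenario $j$ \emph{duopolistic} if $b_j\ge\overline\gamma$, and \emph{oligopolistic} otherwise. The inequality is the one that \cite{RG} impose on their duopoly scenario. We consider three configurations of a finite set $U$.
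\begin{itemize}
\item[(S)] Scenario $e$ is duopolistic, or $K<2$.
\item[(M)] Some scenario is duopolistic, but $e$ is not. Moreover, either all oligopolistic scenarios have $\gamma_j\ge3b_j$, or there is only one and it has $\gamma_j>2b_j$.
\item[(O)] We have $\kappa>2$ and
\begin{equation}\label{C}
(2+\kappa^2)(4+\kappa K)>4\kappa(2+\kappa K).
\end{equation}
\end{itemize}
The stable cases (i) and (iii)(a) of Theorem 1 in \cite{RG} belong to (S). Its unstable cases (iii)(c) and (iii)(d) belong to (M). Its other two cases are bifurcation values.

Configuration (O) is the setting of the conjecture. Condition \eqref{C} holds for every $K$ when $\kappa\ge2+\sqrt2$, since then $2+\kappa^2\ge4\kappa$. It also holds when $\kappa=K>2$, where the two sides differ by $(2+\kappa^2)(\kappa-2)^2$.

By a \emph{chaotic measure} we mean an ergodic $f$-invariant probability measure that has a positive Lyapunov exponent and is equivalent to Lebesgue measure on a finite union of intervals. We also regard it as a measure on $\Delta$. An orbit of $f$, or a trajectory of $T$, is \emph{chaotic} if its empirical distributions converge to a chaotic measure.

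\subsection{The dynamics in the diagonal}

\begin{theorem}\label{T1}
Let $U$ be finite and non-resonant.
\begin{itemize}
\item[(i)] In configuration (S), $x^*$ is globally attracting for $f$.
\item[(ii)] In configuration (M), there is a compact interval $J\subset(0,\hat x)$ such that $f(J)\subset J$ and $f^N([0,\infty))\subset J$ for some $N$.
\item[(iii)] In configuration (O), there is a compact interval $J\subset(0,\hat x)$ such that every point outside the interior of $J$ reaches the boom--bust cycle.
\item[(iv)] In both (M) and (O), there is $k$ such that all slopes of $f^k$ on
\[
J_k=\{x:\ x,f(x),\dots,f^{k-1}(x)\in J\}
\]
have modulus at least $2$. Every cycle in $J$ is unstable, and almost every orbit that stays in $J$ is chaotic. Finitely many chaotic measures account for these orbits.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{(i)} By Property \ref{A1} in the Appendix, it suffices to exclude a 2-cycle $x<y$. If $K<2$, all slopes exceed $-1$, so there is none.

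Suppose that $e$ is duopolistic. Since $f(x)>x$, the active pair $(b,\gamma)$ at $x$ has $b\ge b_e\ge\overline\gamma$. Hence $y\le1/(2b)<\hat x$, and there is an active pair $(b',\gamma')$ at $y$, with $b'\le b$. Proposition \ref{P1}(a) gives
\[
2b'x+\gamma'y=1=2by+\gamma x\ge by+b'y+\gamma'x .
\]
That is, $(b+b'-\gamma')(y-x)+(b-b')x\le0$. This is impossible because $b\ge\gamma'$.

\medskip
\emph{(ii)} Let $d$ be the last duopolistic scenario. Put
\[
r=r_{d+1}>1,\qquad \beta=b_d+\frac{\gamma_d}{r},\qquad x_l=x_{l,d+1}=\frac1{r(\beta+b_d)} .
\]
Let $w$ be the maximum of $f$ on $[x_l,x^*]$, and let $J=[x_l,w]$. We have $w>x^*$ because $f'(x^*)<0$. Since $f(x)-x$ has the sign of $x^*-x$, invariance of $J$ follows once we show that $f(y)>x_l$ for $y\in[x^*,w]$.

Write $y=f(x)$ with $x\in[x_l,x^*]$, so that $y\le rx$. If $(b',\gamma')$ is active at $x$, then
\[
1-b'y=b'y+\gamma'x\ge b_dy+\gamma_dx\ge\beta y .
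\]
In particular $y<\hat x$. Let $(b,\gamma)$ be active at $y$. Since $b\le b'$, we get $y\le1/(\beta+b)$, and so
\[
f(y)=\frac{1-\gamma y}{2b}\ge\frac{\beta+b-\gamma}{2b(\beta+b)} .
\]
The pair $(b,\gamma)$ is a convex combination of oligopolistic scenarios, so $2b<\gamma\le b_d\le\beta$. It therefore suffices to prove
\begin{equation}\label{inv}
r(\beta+\gamma)(\beta+b-\gamma)>2b(\beta+b).
\end{equation}
This is clear if $\gamma\le\beta-b$. Let $\beta-b<\gamma\le\beta$. Scenario $d$ is a worst case at the ratio $r$, so $br+\gamma\le r\beta$, that is, $r\ge\gamma/(\beta-b)$. The function $\gamma(\beta+\gamma)(\beta+b-\gamma)$ is log-concave in $\gamma$. Its values at $\beta-b$ and $\beta$ are $2b(\beta-b)(2\beta-b)$ and $2b\beta^2$. Both exceed $2b(\beta^2-b^2)$, because $\beta>2b$. This proves \eqref{inv}.

On $[w,\infty)$, the map $f$ is bounded and $f(x)\le\rho(w)x$, with $\rho(w)<1$. On $[0,x_l]$, it is bounded away from zero and
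\[
rx\le f(x)\le\frac1{2b_d}\le\frac1{2\gamma_e}<\frac1{2b_e+\gamma_e}=x^* .
\]
Hence all orbits enter $J$ within a bounded time.

\medskip
\emph{(iii)} Put
\[
Q(u,h)=(1+hu)(2+Ku)-(2u+h)(1+Ku).
\]
Condition \eqref{C} says that $Q(\kappa/2,\kappa)>0$. Fix $\tau\in(1,\kappa/2)$ with $Q(\tau,\kappa)>0$. The function $Q(\cdot,\kappa)$ is convex and negative at $0$, and $Q(u,\cdot)$ is increasing for $u\ge1$. Thus $Q(u,h)>0$ whenever $u\ge\tau$ and $h\ge\kappa$.

Let $a$ be the largest point with $\rho(a)=\tau$. We claim that $f^2(x)<x$ for $0<x\le a$. Otherwise put $y=f(x)$ and $z=f(y)\ge x$, with active pairs $(b,\gamma)$ at $x$ and $(b',\gamma')$ at $y$. Since $\gamma'\le Kb'$,
\[
2by+\gamma x=1=2b'z+\gamma'y\ge(b'z+\gamma'y)\frac{2z+Ky}{z+Ky}\ge(bx+\gamma y)\frac{2x+Ky}{x+Ky}.
\]
Dividing by $bx$ gives $Q(\rho(x),\gamma/b)\le0$, a contradiction.

It follows that $\max f^2([0,u])<u$ for $0<u\le a$, so the intervals $f^{2t}([0,a])$ shrink to $0$. Since $f^2$ vanishes near $0$,
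\begin{equation}\label{bust}
f^{2N}([0,a])=\{0\}\quad\text{for some }N.
\end{equation}
Take $J=[a,a']$, where $a'$ is the largest solution of $f(a')=a$. Points $x\ge a'$ are mapped into $[0,a]$, and (iii) follows.

\medskip
\emph{(iv)} If (M) holds with a single oligopolistic scenario, the slopes on $J$ are $r>1$ and $-K/2<-1$, and expansion is immediate. In the other cases consider the elasticity $\eta(x)=|f'(x)|/\rho(x)$. By the chain rule,
\begin{equation}\label{el}
|(f^t)'(x)|=\frac{f^t(x)}{x}\prod_{i<t}\eta(f^i(x)).
\end{equation}
On the union $E$ of the tie branches, $\eta=1$. On pure branch $j$ we have $\eta=\gamma_j/(2b_j\rho)$, which is strictly increasing if $\gamma_j>0$. In (O), this is at least $\kappa/(2\tau)>1$ on $J$. In (M), comparison with scenario $d$ gives $b_j\rho+\gamma_j\ge b_d\rho\ge\gamma_j\rho$. Hence
\begin{equation}\label{ratio}
\rho\le\frac{\gamma_j}{\gamma_j-b_j}\quad\text{on pure branch }j>d .
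\end{equation}
If $\gamma_j\ge3b_j$, then $\rho\le3/2\le\gamma_j/(2b_j)$. In both configurations, then, $\eta\ge1$ on $J$, and $\eta$ is bounded away from $1$ on $J$ outside any neighborhood of $E$.

We next show that the compact set $S$ of points whose orbits stay in $E$ is empty. This is an elementary case of a finiteness argument for partial isometries; compare \cite{GLP}. Suppose that $S\neq\emptyset$, and call the bounded components of its complement gaps. Only finitely many gaps are not contained in $E$. A gap contained in $E$ is mapped by some $x\mapsto r_jx$ onto a gap of the same logarithmic length. Its points eventually leave $E$, so some image of it is one of the finitely many exceptional gaps. The logarithmic lengths of gaps are thus bounded below, and $S$ has finitely many components. Each component lies in one tie branch and is mapped into a component. Hence an iterate of the form $x\mapsto r_{j_1}\cdots r_{j_t}x$ maps some component into itself. This forces $r_{j_1}\cdots r_{j_t}=1$, contrary to non-resonance.

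By compactness, $E$ has a neighborhood in which orbits spend only a bounded number of consecutive periods. So the product in \eqref{el} grows exponentially along orbit segments in $J$, uniformly. The factor $f^t(x)/x$ is bounded below there. This gives $k$, and the instability of cycles in $J$ follows.

Finally, extend $f^k|_{J_k}$ to a piecewise affine expanding map $g$ of a compact interval, and apply Property \ref{A2}. Almost every orbit that stays in $J$ is equidistributed under $f^k$ for one of the finitely many ergodic absolutely continuous measures $\nu'$ of $g$. The support of such a $\nu'$ consists of points that stay in $J$, so $g=f^k$ on it. The $f$-orbit is then equidistributed for $\frac1k\sum_{i<k}f^i_*\nu'$, which is a chaotic measure.
\end{proof}

The support of a chaotic measure in $J$ contains a turning point in its interior. Otherwise an expanding iterate would map one of its components injectively into itself. With a single oligopolistic scenario, $f|_J$ is a skew tent map, so the chaotic measure is unique. Its number of bands is then given by the known classification; see \cite{CP}. In particular, the inequality $f^2(x_u)>x_l$ assumed in \cite{RG} always holds in their unstable range, and closeness to the bifurcation is not needed.

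The constants in (M) and (O) cannot be improved, and finiteness of $U$ cannot be dropped.

\begin{proposition}\label{P2}
\begin{itemize}
\item[(a)] For every $h\in(2,3)$, configuration (M) with $3$ replaced by $h$ contains a non-resonant set for which $f$ has an attracting cycle.
\item[(b)] Let $2<\kappa\le K$ satisfy the strict reverse of \eqref{C}. Then some non-resonant two-point set with these values of $\kappa$ and $K$ has an attracting 2-cycle with positive outputs. This applies to every $\kappa\in(2,2+\sqrt2)$ when $K$ is large.
\item[(c)] Through every $(b,\gamma)$ with $b,\gamma>0$ pass arbitrarily short arcs $U$ for which $f$ has a fixed point with zero derivative.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P2}]
(a) Choose $h<c<B<3$ and start from $U_0=\{(B,0),(1,c)\}$. It is in configuration (M), with $r_1=c/(B-1)>c/2$. The support of its chaotic measure is a transitive finite union of intervals, so periodic points are dense in it. It contains $x_{u,1}$ in its interior. Hence some cycle avoids the kinks and has a point $z_0>x_{u,1}$ with $\rho(z_0)>c/2$, that is, with $\eta(z_0)<1$.

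Replace $(1,c)$ by a closed disc of small radius centered there. The best reply changes uniformly little. The cycle is repelling, so it persists by the intermediate value theorem. Call its new points $z_i$. At those that come from the tie branch, the active pair lies inside the segment from $(B,0)$ to its point of tangency $P_*$ with the disc. At the others it is the point $P_i$ of the circle with outer normal $(\rho(z_i),1)$. These normals are distinct, and they differ from the normal at $P_*$.

Let $U$ consist of $(B,0)$, $P_*$, $P_0$ and, for each other $P_i$, the ends of a short tangent segment centered at $P_i$. The disc is strictly convex, so for short segments every active pair along the cycle remains a worst case at its own ratio. By Proposition \ref{P1}(a), the $z_i$ still form a cycle. Now $z_0$ lies inside a pure branch and all other $z_i$ lie inside tie branches. By \eqref{el}, the multiplier has modulus $\eta(z_0)<1$. The scenario $(B,0)$ is duopolistic, it is not the worst case at equal outputs, and all other scenarios have $\gamma>hb$. A small perturbation preserves these properties and makes $U$ non-resonant.

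(b) Necessarily $K>\kappa$. Choose $u>\kappa/2$ with $Q(u,\kappa)<0$. Put $c=(1+\kappa u)/(1+Ku)$ and $U=\{(1,\kappa),(c,Kc)\}$, so that $r_1=1/u<1$. The point $x=1/(2u+\kappa)$ lies inside pure branch $0$, and $f(x)=ux$. The point $ux$ lies inside the tie branch if
\[
c(2+Ku)<2u+\kappa<2+\kappa u .
\]
The first inequality is $Q(u,\kappa)<0$, and the second is $(\kappa-2)(u-1)>0$. Thus $\{x,ux\}$ is a cycle, with multiplier $-\kappa/(2u)\in(-1,0)$.

(c) Take $U=\{(b+\gamma u,\ \gamma-\gamma u-\gamma u^2/2):|u|\le\varepsilon\}$. The point with parameter $u$ is the worst case at the ratio $1+u$. Proposition \ref{P1}(a) gives $1/x=(2b+\gamma)(1+u)+\frac32\gamma u^2$ and $f(x)=(1+u)x$. At $u=0$ we get $f(x)=x$ and $f'(x)=0$.
\end{proof}

Part (a) shows that more scenarios need not favor chaos. Splitting one scenario into several nearby ones can create a stable cycle where there was none. Theorem \ref{T1} rules this out when the oligopolistic scenarios have at least three effective competitors.

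\subsection{The dynamics outside the diagonal}

For $n=2$ we have $T^2=f^2\times f^2$, and Theorem \ref{T1} applies to each coordinate. For $n\ge3$ there is no such decoupling. A \emph{flat branch} of $f$ is $[\hat x,\infty)$, or pure branch $0$ if $\gamma_0=0$.

\begin{theorem}\label{T2}
Let $U$ be finite and non-resonant.
\begin{itemize}
\item[(i)] In configuration (S), $(x^*,\dots,x^*)$ is globally asymptotically stable for every $n$.
\item[(ii)] In configuration (M) with $K<2(n-1)$, every trajectory enters $J^n$ and approaches $\Delta$ exponentially fast.
\item[(iii)] In configuration (O) with $K\le n-1$, every trajectory either reaches the boom--bust cycle in finite time, or eventually stays in $J^n$ and approaches $\Delta$ exponentially fast.
\item[(iv)] In cases (ii) and (iii), every cycle of $T$ other than the boom--bust cycle is unstable. For Lebesgue almost every initial state, either some $y_i(t)$ lies on a flat branch, or the trajectory is chaotic. In case (ii), almost every trajectory starting in $J^n$ is chaotic.
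\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) By Theorem \ref{T1} and Property \ref{A1}, $x^*$ is stable for $f$ and attracts compact intervals uniformly. Now use \eqref{box}.

For the other parts we follow $y=Ax$, which evolves by $G(y)=A(f(y_1),\dots,f(y_n))$. The map $G$ also satisfies \eqref{box}. Let $D(y)=\max_iy_i-\min_iy_i$, and let primes denote later periods. Then
\begin{equation}\label{spread}
D'=\frac1m\Big(\max_if(y_i)-\min_if(y_i)\Big).
\end{equation}

(ii) Trajectories enter $J^n$ by Theorem \ref{T1} and \eqref{box}. Since $2<K<2m$, we have $m\ge2$. On $J$, the negative slopes have modulus at most $K/2<m$. The positive slopes are at most $r$, and $r<2$ by \eqref{ratio}. So \eqref{spread} gives $D'\le\theta D$ on $J^n$, for some $\theta<1$.

(iii) Here $m\ge3$. Tie branches to the left of $J$ may be steep, so $D$ need not decrease at every step. Consider a trajectory that never reaches the boom--bust cycle. Call a step \emph{bad} if $D'>\frac23D$.

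At a bad step, let $i$ minimize and $j$ maximize $f(y_\ell)$ over $\ell$. All slopes are at least $-m/2$, so $y_i<y_j$. Since $\rho$ does not increase, $f(y_j)-f(y_i)\le\rho(y_j)(y_j-y_i)$. Therefore
\begin{equation}\label{bad}
D'\le\frac{\rho(y_j)}mD\qquad\text{and}\qquad\rho(y_j)>\frac{2m}3\ge2 .
\end{equation}
Outputs are nonnegative and $i\ne j$, so every $y_\ell\le y_i+y_j\le2y_j$. Suppose that $\rho(y_j)\ge2\tau+m/2$. Then $f(2y_j)\ge f(y_j)-\frac m2y_j\ge2\tau y_j$. Hence all $y_\ell\le a$, and by \eqref{bust} the trajectory reaches the boom--bust cycle. This was excluded. So at a bad step
\[
D'\le\Big(\frac{2\tau}m+\frac12\Big)D,\qquad\text{where}\quad\frac{2\tau}m+\frac12<\frac32 .
\]
In the following period, every $y_\ell'\ge f(y_i)\ge y_i$. Proposition \ref{P1}(b) gives $f(y'_\ell)<2f(y_i)\le2y'_\ell$, so by \eqref{bad} the next step is not bad. A bad step and its successor thus reduce $D$ by a fixed factor smaller than $1$, and $D\to0$ exponentially.

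The trajectory is bounded. All points of $\Delta$ outside the interior of $J^n$ lie in the open basin of the boom--bust cycle. Hence $x(t)$ and $y(t)$ eventually stay in $J^n$. On $J$ all slopes have modulus at most $K/2$, so again $D'\le\theta D$ there.

(iv) By (ii) and (iii), any other cycle lies in $\Delta\cap J^n$, and it is unstable by Theorem \ref{T1}.

Call a state $y$ \emph{split} if a kink of $f$ lies strictly between $\min_iy_i$ and $\max_iy_i$. If $y$ is not split and has mean $u$, then $G(y)$ has mean $f(u)$. Property \ref{A3}, proved in the Appendix, shows that almost every trajectory staying in $J^n$ is split only finitely often. From then on its mean is an exact orbit of $f$ in $J$. By Theorem \ref{T1} and Fubini's theorem, the states whose mean has a non-chaotic orbit in $J$ form a null set. Away from the flat branches, $G$ is piecewise affine and each piece is invertible, so preimages of null sets are null. Hence the mean is chaotic for almost every trajectory that avoids the flat branches. Since $D\to0$, so is the trajectory. In case (ii), $J$ is invariant and its interior meets no flat branch, which gives the last assertion.
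\end{proof}

With two scenarios the chaotic measure is unique. So the coexisting attractors of the duopoly disappear once $n-1>K/2$. We can now answer the conjecture. Note that $K\le n-1$ holds automatically when firms know $n$ and are uncertain only about $b$ and $\sigma$.

\begin{corollary}\label{Cor}
Let $n\ge4$, and let $U$ be finite and non-resonant with $K\le n-1$. Suppose that $\kappa\ge2+\sqrt2$, or that $U$ is close enough to Theocharis' market $(1,n-1)$. Then the equilibrium is unstable, and the boom--bust cycle is the only stable cycle. Arbitrarily close to $(1,n-1)$ there are such sets for which almost every trajectory starting in some cube is chaotic.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{Cor}]
In both cases (O) holds, so Theorem \ref{T2} applies. For the last assertion, take $U=\{(1+\varepsilon,m-r\varepsilon),(1,m)\}$ with $\varepsilon>0$ small and $r>1$. Its tie branch is $[x_l,x_u]$, where $x_l=1/(2r+m+r\varepsilon)$ and $x_u=1/(2r+m)$. For $r$ close to $1$,
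\[
f^2(x_u)=\big(1-(r-1)(m/2-1)\big)x_u>x_l .
\]
Then the cube $[x_l,f(x_u)]^n$ is invariant and avoids the flat branch.
\end{proof}

The bound on $K$ in Theorem \ref{T2}(ii) is optimal too. Beyond it, identical firms can settle at an equilibrium with one dominant producer.

\begin{proposition}\label{P3}
For every $n\ge3$ and $K_0>2(n-1)$, there is a non-resonant three-point set in configuration (M), with $K<K_0$, for which $T$ has an asymptotically stable fixed point.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P3}]
Choose $c<1$ so close to $1$ that $u=m/c-(m-1)$ is less than $2m/(2m-1)$. For small $\varepsilon>0$ take
\[
(b_1,\gamma_1)=(1,2m+\varepsilon^2),\quad(b_2,\gamma_2)=(1-\varepsilon,\gamma_1+c\varepsilon),\quad(b_0,\gamma_0)=(\gamma_2,0).
\]
Then $r_2=c<1<u<r_1$, configuration (M) holds, and $K<K_0$. Let firm $1$ produce $u\xi$ and let the others produce $\xi=1/(2u+\gamma_1)$. The point $y_1=\xi$ lies inside pure branch $1$, and $f(\xi)=u\xi$. For $i>1$ we have $y_i=\xi/c$, so
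\[
1/y_i=2c+\gamma_1-\varepsilon^2(1-c)\in(2c+\gamma_1-c\varepsilon,\ 2c+\gamma_1).
\]
Thus $y_i$ lies inside the second tie branch, and $f(y_i)=\xi$. The state is therefore fixed.

On the plane $x_2=\dots=x_n$, the Jacobian has trace $c(m-1)/m$ and determinant $c\gamma_1/(2m)$. Both lie in $(0,1)$, so both eigenvalues lie inside the unit circle. The other eigenvalues equal $-c/m$. A slight increase of $b_0$ makes $U$ non-resonant.
\end{proof}

This example uses two oligopolistic scenarios. Suppose now that (M) holds with only one, as in the whole unstable range of \cite{RG}. Then $f|_J$ has slope $r>1$ to the left of its turning point $x_u$, and slope $-s=-K/2<-1$ to the right. We set $f'(x_u)=r$ and $\lambda=\min\{r,s\}>1$. The \emph{regime} of firm $i$ records whether $y_i\le x_u$, that is, whether the firm faces two worst cases or one.

\begin{theorem}\label{T3}
Assume (M) with a single oligopolistic scenario. The following hold for every $n\ge2$, with no upper bound on $K$.
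\begin{itemize}
\item[(a)] Every ergodic $T$-invariant probability measure has a Lyapunov exponent at least $(\log\lambda)/n$. In particular, every cycle along which no $y_i$ equals $x_u$ is unstable.
\item[(b)] If the initial state is uniformly distributed in $J^n$, each history of the firms' regimes over $t$ periods has probability at most $n!\,m^m\lambda^{-t}$. In particular, the history is almost surely not eventually periodic.
\item[(c)] If $n\ge3$, a set of initial states of positive Lebesgue measure has chaotic trajectories.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T3}]
All trajectories enter the invariant cube $J^n$. For a vector $x$ with $k$ distinct coordinate values, let $\Phi(x)$ be the product of the $k-1$ gaps between consecutive values. If $z_1,\dots,z_k$ lists these values in any order, then
\begin{equation}\label{path}
\Phi(x)\le\prod_{i<k}|z_{i+1}-z_i| .
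\end{equation}
Indeed, the $j$ largest gaps divide the values into $j+1$ groups, and the list passes between groups at least $j$ times. So its $j$th largest step is at least the $j$th largest gap.

Let $x\in J^n$, and let $W(x)$ be the $k$-dimensional space of vectors $v$ such that $v_i=v_j$ whenever $x_i=x_j$. It is invariant under $A$ and under $DT(x)=\operatorname{diag}(f'(y_i))A$. If $j$ of the $k$ distinct values of $y$ are at most $x_u$, then
\[
\mathcal J(x):=\big|\det DT(x)|_{W(x)}\big|=\frac{r^js^{k-j}}{m^{k-1}} .
\]
The gaps of $y$ have product $\Phi(x)/m^{k-1}$. Across such a gap, the difference quotient of $f$ has modulus $r$ if both ends are at most $x_u$, and $s$ if both exceed $x_u$. Across the one remaining gap, if there is one, it has modulus at most $\max\{r,s\}$. The product of these $k-1$ moduli is at most $r^js^{k-j}/\lambda$. If $T(x)$ also has $k$ distinct values, \eqref{path} therefore gives
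\begin{equation}\label{vol}
\mathcal J(x)\ge\lambda\,\frac{\Phi(T(x))}{\Phi(x)} .
\end{equation}

(a) Firms with equal outputs keep equal outputs, so $W(T(x))\subset W(x)$. For an ergodic measure, $W(x)$ is thus almost surely a fixed space $W$, and \eqref{vol} holds almost everywhere. By recurrence, $\Phi(T^t(x))$ is bounded below along a subsequence of times. The ergodic theorem then shows that the mean of $\log\mathcal J$ is at least $\log\lambda$. This mean is the sum of the $\dim W\le n$ Lyapunov exponents on $W$.

(b) The initial states with a given history form a convex set $Z$. On it $T^t$ is affine and invertible, with determinant of modulus $\mathcal J_t$, say. If $T^t(x)$ has $n$ distinct coordinates, so do all earlier states, and \eqref{vol} gives
\[
\Phi(T^t(x))\le\lambda^{-t}\mathcal J_t|J|^m=:\Phi^* .
\]
Fix one of the $n!$ orderings of the coordinates, and let $Y$ be the convex part of $T^t(Z)$ with this strict ordering. The smallest output and the $m$ gaps are volume-preserving linear coordinates on $Y$. Let $g_j$ be the supremum of the $j$th gap on $Y$, so that $\operatorname{vol}Y\le|J|\prod_jg_j$. Averaging $m$ points of $Y$ that nearly attain these suprema shows that $\prod_j(g_j/m)\le\Phi^*$. Summing over the orderings,
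\[
\operatorname{vol}Z=\frac{\operatorname{vol}T^t(Z)}{\mathcal J_t}\le n!\,m^m\lambda^{-t}|J|^n .
\]
There are only countably many eventually periodic histories, and each has probability zero.

(c) Let $\nu$ be the chaotic measure and $\chi$ its Lyapunov exponent. By Property \ref{A2}, $\chi$ equals the entropy of $\nu$. The two branches form a generating partition, and long runs on the left branch are impossible because $r>1$. Hence $\chi<\log2\le\log m$.

The density of $\nu$ is bounded. By the Borel--Cantelli lemma and the ergodic theorem, $\nu$-almost every $u$ has a chaotic orbit and satisfies
\[
|f^t(u)-x_u|\ge c(u)(1+t)^{-2},\qquad|(f^t)'(u)|=e^{\chi t+o(t)},
\]
with $c(u)>0$. Start from $y=(u,\dots,u)+v\in J^n$ with $\sum_iv_i=0$. As long as no state is split, the mean is $f^t(u)$ and the deviation from it is $(-1/m)^t(f^t)'(u)v$. For small $v$, no state is ever split and the deviation tends to zero. Fubini's theorem completes the proof.
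\end{proof}

\section{Conclusions}\label{S5}

The alternative between global stability and chaos found by \cite{RG} is not special to two firms or two scenarios. It holds for any finite non-resonant family of duopolistic scenarios and of markets with at least three and fewer than $2(n-1)$ effective competitors, as long as one scenario is duopolistic. In Theocharis' setting, condition \eqref{C} ensures that ambiguity adds no stable cycle, while it can add chaotic attractors. Propositions \ref{P2} and \ref{P3} show that stable behavior appears beyond each of these thresholds, and that a continuum of scenarios can stabilize the equilibrium locally.

Some questions remain open. In Theorem \ref{T3} with $n\ge3$ and $K\ge2(n-1)$, we do not classify the attractors outside the diagonal. The almost-everywhere statement in Theorem \ref{T2} leaves out trajectories that meet a flat branch, although parts (ii) and (iii) still apply to them. We have not treated resonant sets, equality in \eqref{C}, firms with different beliefs, or adaptive expectations.

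\appendix
\section{Appendix}

The first two properties are published results.

\begin{property}[\citealp{Co,Se}]\label{A1}
If a continuous map of a compact interval into itself has no cycle of period two, every orbit converges to a fixed point. A globally attracting fixed point of such a map is stable, and hence attracts the interval uniformly.
\end{property}

\begin{property}[\citealp{LaY,LiY}; see also \citealp{BG}]\label{A2}
Let $g$ map a compact interval into itself. Suppose that $g$ is affine, with slope of modulus greater than $1$, on each piece of a finite partition into intervals. Then:
\begin{itemize}
\item The sums $\sum_{g^t(u)=v}|(g^t)'(u)|^{-1}$ are bounded uniformly in $t$ and in almost every $v$.
\item There are finitely many ergodic absolutely continuous invariant probability measures, and almost every orbit is equidistributed for one of them.
\item Each of these measures has bounded density, is equivalent to Lebesgue measure on a finite union of intervals, and has entropy equal to its Lyapunov exponent.
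\end{itemize}
\end{property}

Apply the first point to the map $g$ in the proof of Theorem \ref{T1}(iv). The slopes of $f$ on $J$ are nonzero, so fewer than $k$ additional steps cost only a constant factor. Thus there is $C_0$ such that
\begin{equation}\label{LY}
\sum_{u\in J_L,\ f^L(u)=v}\frac1{|(f^L)'(u)|}\le C_0\quad\text{for all $L$ and almost every $v$.}
\end{equation}

\begin{property}\label{A3}
In cases (ii) and (iii) of Theorem \ref{T2}, the states whose $G$-trajectory stays in $J^n$ and is split infinitely often form a Lebesgue null set.
\end{property}

\begin{proof}[Proof of Property \ref{A3}]
Recall that $D(G(y))\le\theta D(y)$ on $J^n$, with $\theta<1$. Let $\Sigma$ be the set of split states in $J^n$ with $D\le\delta$. Let $R$ be the first-return map to $\Sigma$, defined along trajectories that remain in $J^n$ until they return. Preimages of null sets under $G|_{J^n}$ are null. So it suffices to show that, for small $\delta$, the points of $\Sigma$ with infinitely many returns form a null set.

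First, return times are long. Fix $N$. Every kink $c$ in the interior of $J$ is a local extremum of $f$. If $y\in\Sigma$ is split at $c$ and $\delta$ is small, all coordinates of $G(y)$ lie in a small one-sided neighborhood of $f(c)$. The map $f$ is affine on every small one-sided neighborhood. By induction, for $1\le t\le N$, all coordinates of $G^t(y)$ lie in such a neighborhood of $f^t(c)$. So, for small $\delta$, at least $N$ unsplit states follow each visit to $\Sigma$.

Next we estimate Jacobians. At almost every unsplit state $y$ with mean $u$, we have $D(G(y))=|f'(u)|D(y)/m$, and therefore
\[
|\det DG(y)|=\frac{|f'(u)|^n}{m^{n-1}}=|f'(u)|\Big(\frac{D(G(y))}{D(y)}\Big)^{n-1}.
\]
At split states in $J^n$, the determinant has modulus at least some $c_0>0$, and $D$ does not increase. Suppose that $z=R(y)=G^{L+1}(y)$, and let $u$ be the mean of $G(y)$. Then $L\ge N$, and
\[
|\det DR(y)|\ge c_0\,|(f^L)'(u)|\Big(\frac{D(z)}{D(y)}\Big)^{n-1},\qquad\frac{D(z)}{D(y)}\le\theta^L .
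\]
Moreover, $u\in J_L$ and $f^L(u)$ is the mean of $z$. For almost every $z$, the pair $(L,u)$ determines $G(y)$. It therefore determines $y$ up to $C_1$ choices, where $C_1$ is the number of affine pieces of $G$ on $J^n$.

Put $\omega=D^{1/2-n}$. This function is integrable on $\Sigma$, because the split states with $D\le\varepsilon$ have volume $O(\varepsilon^n)$. The last display and \eqref{LY} give, for almost every $z\in\Sigma$,
\[
\sum_{R(y)=z}\frac{\omega(y)}{|\det DR(y)|}\le\frac{C_0C_1}{c_0}\sum_{L\ge N}\theta^{L/2}\,\omega(z).
\]
The constants do not depend on $N$ or $\delta$. Choose $N$ so that the right side is at most $\omega(z)/2$, and then choose $\delta$. By change of variables, the integral of $\omega$ over the domain of $R^j$ is at most $2^{-j}\int_\Sigma\omega$. Since $\omega>0$, the intersection of these domains is null.
\end{proof}

\end{document}
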